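\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{que*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title{Roundness of groups containing $\bbZ^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enflo's roundness compares the diagonals of the quadrilaterals in a metric space with their edges.
Lafont and Prassidis proved that $\bbZ^n$, $n\ge 2$, has roundness $1$ with respect to every finite
generating set. We give a one-paragraph proof that makes no analysis of the generating set. It
applies to every finitely generated group containing $\bbZ^2$, and so answers one of their
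questions. We then use the same estimate to show that a group with a Cayley graph of roundness $>1$
is virtually free.
\end{abstract}

\maketitle

\section{Introduction}

Roundness goes back to Enflo (\cite{en}), who used it to tell $L_p$-spaces apart up to uniform
homeomorphism. Lafont and Prassidis (\cite{lp}) studied it for Cayley graphs. Later work has dealt
with the roundness of finite graphs (\cite{hlmrr}) and of Banach spaces (\cite{adr}), and with the
generalized roundness of the standard Cayley graphs of free and free abelian groups (\cite{ja}).

The roundness of a Cayley graph may change with the generating set. The set of all values that occur
for a group $G$ is its {\it roundness spectrum} $\rho(G)$. Our purpose is to give a short proof of
the main computation in \cite{lp}:

\begin{thm*}[Lafont--Prassidis]
For every $n\ge 2$, $\rho(\bbZ^n)=\{1\}$.
\end{thm*}

The only earlier proof we know is the original one (\cite{lp}, Theorems 4.12, 4.13 and 7.1). It
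looks for two generators that span a square with both diagonals of length $2$. A long case analysis
shows that in rank $2$ such a pair exists unless the generating set has the form
$\{\pm u,\pm v,\pm(u+v)\}$, and a further argument deals with higher rank. The exceptional set is
handled there by a long thin parallelogram, together with the fact that $(N+1)^q-N^q$ is unbounded
for $q>1$.

We borrow that last device. What we add is a way to place the parallelogram so that it works for all
generating sets at once: put a corner at the last point of a distant line that is nearest to the
origin. This removes the case analysis and the distinction between ranks. It also proves more:

\begin{thm*}
If a finitely generated group $G$ contains $\bbZ^2$, then $\rho(G)=\{1\}$.
\end{thm*}

In Section 6 of \cite{lp} it is asked whether a finitely presented group whose spectrum is larger
than $\{1\}$ can contain $\bbZ^2$. Thus the answer is no.

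Both theorems are proved together as Theorem \ref{thm-main}, from the definitions alone.
Section \ref{sec-geom} is a supplement and is not needed for them. There we combine the same
estimate with Manning's bottleneck criterion (\cite{ma}) to obtain:

\begin{thm*}
A connected graph of roundness $>1$ is quasi-isometric to a tree. In particular, $\rho(G)=\{1\}$ for
every finitely generated group $G$ that is not virtually free.
\end{thm*}

\section{Preliminaries}

As in \cite{lp}, we write $[w,x,y,z]$ for the quadrilateral with diagonals $\{w,y\}$ and $\{x,z\}$.
The other four pairs are its edges.

\begin{defn}
The {\it roundness} of a metric space $(X,d)$ is the supremum of the exponents $q$ for which every
quadrilateral $[w,x,y,z]$ in $X$ satisfies
\begin{equation}\label{eq-round}
d(w,y)^q+d(x,z)^q\le d(w,x)^q+d(x,y)^q+d(y,z)^q+d(z,w)^q.
\end{equation}
\end{defn}

\begin{defn}
Let $\Sigma$ be a finite symmetric generating set of a group $G$, and let $|g|$ be the word length
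of $g\in G$. We regard the Cayley graph $Cay(G,\Sigma)$ as the set $G$ with the metric
$d(g,h)=|g^{-1}h|$. The {\it roundness spectrum} $\rho(G)$ is the set of values taken by the
roundness of $Cay(G,\Sigma)$ as $\Sigma$ varies.
\end{defn}

\begin{rem}
\null

\noindent
\begin{enumerate}
\item Each diagonal of a quadrilateral is at most half the perimeter, so \eqref{eq-round} holds for
$q=1$. Hence a space has roundness $1$ exactly when \eqref{eq-round} fails somewhere for each $q>1$.
\item For $q>1$ and $N\ge 0$, the mean value theorem gives
\begin{equation}\label{eq-mvt}
(N+1)^q-N^q\ge qN^{q-1}.
\end{equation}
\end{enumerate}
\end{rem}

\section{Roundness of Groups Containing $\bbZ^2$}

The proof uses three properties of a word metric: it is left invariant, its values are integers, and
its balls are finite.

\begin{thm}\label{thm-main}
Let $G$ be a finitely generated group with a subgroup isomorphic to $\bbZ^2$. Then $Cay(G,\Sigma)$
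has roundness $1$ for every finite symmetric generating set $\Sigma$. In particular,
$\rho(\bbZ^n)=\{1\}$ for all $n\ge 2$.
\end{thm}

\begin{proof}
Write the subgroup additively and let $u$, $v$ be a basis of it. All lengths are measured in
$Cay(G,\Sigma)$. Given $q>1$, choose $R>0$ with $qR^{q-1}>2|u|^q$. The lines $mv+\bbZ u$,
$m\in\bbZ$, are pairwise disjoint, so one of them misses the finite set $\{g:|g|<R\}$. Let $N\ge R$
be the least length of a point on this line. Only finitely many points of the line have length $N$;
let $x$ be the last of them in the direction of $u$. Since lengths are integers,
$$|x|=N,\qquad |x-u|\ge N,\qquad |x+u|\ge N+1.$$
The parallelogram $[0,x,x+u,u]$ has edges of lengths $N$, $|u|$, $N$, $|u|$ and diagonals of lengths
$|x+u|$, $|x-u|$. By \eqref{eq-mvt},
$$|x+u|^q+|x-u|^q\;\ge\;(N+1)^q+N^q\;\ge\;2N^q+qN^{q-1}\;>\;2N^q+2|u|^q.$$
So \eqref{eq-round} fails for every $q>1$, and the roundness is $1$.
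\end{proof}

\begin{rem}
\null

\noindent
\begin{enumerate}
\item Remark 4.15 of \cite{lp} warns that the metric induced on a subgroup $\bbZ^2$ need not be a
word metric of that subgroup. This is harmless here, because the three properties we use pass to
subgroups.
\item Integer values and finite balls are both needed. The Euclidean metric on $\bbZ^2$ is invariant
and has finite balls, but its roundness is $2$. The metric in which all distinct points are at
distance $1$ is invariant and integer valued, but its roundness is $\infty$.
\item The rank must be at least $2$ in order to have a distant line. Indeed, $Cay(\bbZ,\{\pm1\})$
has roundness $2$.
\end{enumerate}
\end{rem}

\section{Geometric Consequences for Graphs}\label{sec-geom}

The estimate above says something about graphs with no symmetry at all. In this section $\G$ is a
connected graph, not necessarily locally finite, and its roundness is that of its vertex set with
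the path metric $d$. We use two published results.
\begin{itemize}
\item[(A)] (\cite{ma}, Theorem 4.6.) A geodesic metric space is quasi-isometric to a simplicial tree
if there is $\Delta>0$ such that any two points $x$, $y$ have a midpoint $m$ for which every path
from $x$ to $y$ passes at distance less than $\Delta$ from $m$.
\item[(B)] (See \cite{an}.) A finitely generated group whose Cayley graph is quasi-isometric to a
tree is virtually free.
\end{itemize}

\begin{lem}\label{lem-edges}
Suppose that \eqref{eq-round} holds in $\G$ for some $q>1$, and let $R$ be a positive integer with
$qR^{q-1}>2$. If $aa'$ and $bb'$ are edges of $\G$ with $d(a,b)>R$ and $d(a,b')>R$, then
$$d(a,b)-d(a',b)=d(a,b')-d(a',b').$$
\end{lem}

\begin{proof}
Suppose not. After exchanging $b$ and $b'$ if necessary, we have
$$\bigl(d(a,b)-d(a,b')\bigr)+\bigl(d(a',b')-d(a',b)\bigr)\ge 1.$$
Each of the two differences is an integer $\le 1$, because $b$ and $b'$ are adjacent. So both are
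non-negative and at least one equals $1$. All four distances are $\ge R$, so \eqref{eq-mvt} gives
$$\bigl(d(a,b)^q-d(a,b')^q\bigr)+\bigl(d(a',b')^q-d(a',b)^q\bigr)\ge qR^{q-1}>2.$$
This contradicts \eqref{eq-round} for the quadrilateral $[a,a',b,b']$.
\end{proof}

\begin{thm}\label{thm-tree}
If $\G$ has roundness $>1$, then $\G$ is quasi-isometric to a tree.
\end{thm}

\begin{proof}
Choose $q$ and $R$ as in Lemma \ref{lem-edges}.

\vspace{6pt}\noindent
{\bf Claim}. If $a$ is a vertex on a geodesic from a vertex $x$ to a vertex $y$, then every edge
path from $x$ to $y$ has a vertex within distance $R$ of $a$.

\vspace{6pt}\noindent
{\bf Proof}. This is clear if $a=y$. Otherwise let $a'$ be the vertex after $a$ on the geodesic, and
put $h(b)=d(a,b)-d(a',b)$. Then $h(x)=-1$ and $h(y)=1$. By Lemma \ref{lem-edges}, $h$ is constant
along any edge path whose vertices are all at distance $>R$ from $a$. The Claim follows.

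\vspace{6pt}
Now realize the edges as unit intervals. Let $x$, $y$ be any two points, and let $m$ be the midpoint
of a geodesic between them. If this geodesic contains no vertex, then $d(x,m)<1$. Otherwise let
$x'$, $y'$ be its first and last vertices, and let $a$ be a vertex on it with $d(a,m)\le 1$. Any
path from $x$ to $y$ extends, by two segments of length $<1$, to a path from $x'$ to $y'$, whose
image contains an edge path from $x'$ to $y'$. By the Claim, the original path comes within $R+1$ of
$a$, and so within $R+2$ of $m$. Thus (A) applies with $\Delta=R+3$.
\end{proof}

Together with (B), this gives:

\begin{cor}\label{cor-vf}
A finitely generated group $G$ with $\rho(G)\ne\{1\}$ is virtually free.
\end{cor}

We can now add finiteness to the conclusion of Corollary 4.10 of \cite{lp}. The statement about
orders is due to Lafont and Prassidis, and we follow their method of adjusting the generators to
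create a square.

\begin{cor}
Let $G$ be finitely generated, with $1\notin\rho(G)$. Then $G$ is finite, and each non-trivial
element has order $2$, $3$, $5$ or $7$.
\end{cor}

\begin{proof}
Suppose that $g\in G$ has order $k\notin\{1,2,3,5,7\}$, where $k=\infty$ is allowed. Take a finite
symmetric generating set, delete from it all powers of $g$, and then add $g^{\pm1}$ and $g^{\pm3}$.
If $k\ne4$, neither $g^2$ nor $g^4$ lies in $\{1,g^{\pm1},g^{\pm3}\}$, so $[1,g,g^4,g^3]$ has edges
of length $1$ and diagonals of length $2$. If $k=4$, the same is true of $[1,g,g^2,g^3]$. In both
cases \eqref{eq-round} forces $q\le1$, contrary to $1\notin\rho(G)$.

This proves the statement about orders. In particular, $G$ is a torsion group. It is also virtually
free by Corollary \ref{cor-vf}, so it is finite.
\end{proof}

\section{Open Problems}

Finite groups and free groups have Cayley graphs of roundness $>1$ (\cite{lp}, Remark 4.8 and
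Corollary 4.2). We do not know whether Corollary \ref{cor-vf} has a converse.

\begin{que*}
Does every finitely generated virtually free group have a Cayley graph of roundness $>1$?
\end{que*}

A positive answer would make the condition $\rho(G)=\{1\}$ a quasi-isometry invariant of finitely
generated groups.

\end{document}
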